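\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Saddle-shaped solutions: a short proof]
{A short proof of uniqueness and stability for saddle-shaped solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabr\'e proved that the bistable equation $-\Delta u=f(u)$ has exactly one
saddle-shaped solution in $\R^{2m}$, and that this solution is stable if
$2m\geq 14$. We give a short, self-contained proof of both theorems, under the
same hypotheses. A single barrier replaces the asymptotic analysis at
infinity, the Liouville theorems behind it, and the maximum principle in narrow
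domains.

With one more computation we obtain stability in the optimal range $2m\geq 8$,
for the same class of nonlinearities. It uses a supersolution of the linearized
equation which is an explicit nonlinear function of $\nabla u$.
\end{abstract}

\maketitle

\section{Introduction}

We study the equation
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in }\R^{2m},
\end{equation}
where $m\geq 1$ and, for some $\alpha\in(0,1)$,
\begin{equation}\label{hypf}
f\in C^{2,\alpha}([-1,1])\text{ is odd},\quad f(0)=f(1)=0,\quad
f''<0\text{ in }(0,1).
\end{equation}
The model case is the Allen-Cahn equation, $f(u)=u-u^3$.

Write $x=(x',x'')\in\R^m\times\R^m$, $s=|x'|$, and $t=|x''|$. The Simons cone
$\CC=\{s=t\}$ is the boundary of the open set $\OO=\{s>t\}$. A solution
$u\in C^2(\R^{2m})$ of \eqref{eq} is called \emph{saddle-shaped} if
$$
u=u(s,t),\qquad u(t,s)=-u(s,t),\qquad 0<u<1\ \text{ in }\OO .
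$$
We denote the linearized operator at $u$ by $L=\Delta+f'(u)$. The solution is
\emph{stable} if
$$
Q_u(\xi):=\int_{\R^{2m}}\left\{|\nabla\xi|^2-f'(u)\xi^2\right\}dx\geq 0
\quad\text{for all }\xi\in C_c^\infty(\R^{2m}).
$$

In the plane, Dang, Fife, and Peletier \cite{DFP} proved existence and
uniqueness of the saddle-shaped solution, and Schatzman \cite{Sc} analyzed its
instability. Cabr\'e and Terra \cite{CT1,CT2} obtained existence in every even
dimension, the asymptotic behavior at infinity, and instability in dimensions
$4$ and $6$. Cabr\'e \cite[Theorems 1.2 and 1.4]{C} then proved uniqueness in
every even dimension and stability for $2m\geq14$. Our purpose is to give a
simpler proof of these two theorems. The first one reads as follows.

\begin{theorem}[\textbf{Cabr\'e \cite{C}}]\label{unique}
Let $f$ satisfy \eqref{hypf} and let $m\geq1$. Then \eqref{eq} has one and only
one saddle-shaped solution.
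\end{theorem}

As in \cite{C}, the main tool is a maximum principle for $L$ in $\OO$. The
version in \cite{C} asks that the subsolution be nonpositive at infinity, so
each application needs the asymptotics of $u$ or of its derivatives. Ours
allows the subsolution to grow.

\begin{proposition}\label{mp}
Let $f$ satisfy \eqref{hypf} and let $u$ be any saddle-shaped solution. Let
$v\in C(\overline\OO)$ satisfy $v\leq0$ on $\CC$ and $v\leq C(1+|x|)$ in $\OO$
for some constant $C$. Suppose that $v$ is of class $C^2$ and $Lv\geq0$ in the
open set $\{x\in\OO: v(x)>0\}$. Then $v\leq 0$ in $\OO$.
\end{proposition}

We prove it by writing down a strict supersolution that is bounded away from
zero and grows quadratically. This removes three ingredients of \cite{C}, which
also appear in the recent extension \cite{LL} to other nodal sets. They are the
asymptotic analysis, based on Liouville theorems in the space and in a
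half-space; the maximum principle in narrow domains of \cite{BNV}; and the
construction of a solution lying below two given ones.

The barrier is built from known devices. That $u$ is a supersolution of $L$ in
$\OO$ is the starting point of \cite{C}, and we correct $u$ near the cone with
an exponential of Hopf type. Lower bounds obtained from eigenfunctions of large
balls are classical; see \cite{BCN}. For the cubic nonlinearity, a different
strict supersolution bounded away from zero is used in \cite[Section 2]{LS}, in
regions where $u$ is known to be nearly one-dimensional. See also \cite{BG} for
general uniqueness results for positive solutions in unbounded domains.

We turn to stability. Part (a) below is the second theorem of \cite{C}, and
part (b) extends its conclusion to lower dimensions.

\begin{theorem}\label{stab}
Let $f$ satisfy \eqref{hypf} and let $u$ be the saddle-shaped solution.

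{\rm (a)} If $2m\geq14$, then $u$ is stable. Moreover, for every $b>0$ with
\begin{equation}\label{ineqb}
b(b-m+2)+m-1\leq0
\end{equation}
{\rm(}such $b$ exist exactly when $m\geq7${\rm)}, the function
$$
\varphi=t^{-b}u_s-s^{-b}u_t
$$
is $C^2$ and positive in $\{st>0\}$, is symmetric in $s$ and $t$, and satisfies
$L\varphi\leq0$ in $\{st>0\}$.

{\rm (b)} If $2m\geq8$, then $u$ is stable, and in fact
\begin{equation}\label{hardy}
Q_u(\xi)\geq\frac{m-4}{2}\int_{\R^{2m}}
\Big(\frac1{s^2}+\frac1{t^2}\Big)\xi^2\,dx
\quad\text{for all }\xi\in C_c^\infty(\R^{2m}).
\end{equation}
\end{theorem}

By the instability results quoted above, the range $2m\geq8$ is optimal.
Part~(b) comes from the supersolution
\begin{equation}\label{defpsi}
\Psi=\frac{-u_s\,u_t}{\sqrt{st\,(t^2u_s^2+s^2u_t^2)}} .
\end{equation}
Both parts rest on the following inequalities, valid in all even dimensions.

\begin{proposition}\label{signs}
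Let $f$ satisfy \eqref{hypf} and let $u$ be the saddle-shaped solution. Then
$u_s>0>u_t$ in $\{st>0\}$, and
$$
u_s+u_t\geq0,\qquad u_{st}\geq0,\qquad tu_s+su_t\leq0
\qquad\text{in }\{s>t>0\}.
$$
\end{proposition}

The last inequality, and its derivation from the sign of $u_{st}$, are due to
Liu, Wang, and Wei \cite{LWW1} for the Allen-Cahn equation. The others are in
\cite{CT2,C}. We use the same differentiated equations as these authors, but
with Proposition \ref{mp} nothing has to be checked at infinity.

For $f(u)=u-u^3$, stability in dimensions $8$, $10$, and $12$ is the main
result of the preprint \cite{LWW1}; see also \cite{LWW2}. The supersolution
there is a linear combination of $u_s$ and $u_t$ plus a correction, with
numerically chosen constants. Its verification needs a long series of pointwise
estimates specific to the cubic, and the case of other nonlinearities is raised
in \cite{LWW1} as a question. Recently Lee and Sarnataro \cite{LS} proved, again
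for the cubic, that $u$ is a global minimizer of the energy when $2m\geq8$, just
as $\CC$ minimizes area in these dimensions. This is stronger than stability.
Their proof uses previously constructed families of minimizers and refined
expansions at infinity. We do not address minimality. To our knowledge, the
function \eqref{defpsi} is new, and so is stability in dimensions $8$, $10$,
and $12$ for general $f$ satisfying \eqref{hypf}.

Section 2 contains the proof of Proposition \ref{mp}, and Section 3 that of
Theorem \ref{unique}. Proposition \ref{signs} is proved in Section 4 and
Theorem~\ref{stab} in Section 5. The only outside results we use are interior
elliptic estimates, the classical maximum principles, and Harnack's inequality.

\section{A maximum principle for the linearized operator in $\OO$}

Let $u$ be a saddle-shaped solution. Since $|u|<1$ and $f\in C^{2,\alpha}$,
interior estimates in unit balls show that $u\in C^4(\R^{2m})$, with bounded
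derivatives up to order four. Set $K=f'(0)$. By \eqref{hypf}, we have
$f'\leq K$ in $[-1,1]$ and $0<f(\rho)\leq K\rho$ for $0<\rho<1$.

Fix $R$ so large that the first Dirichlet eigenvalue $\lambda_1$ of $-\Delta$
in a ball of radius $R$ is smaller than $2f(1/2)$. By concavity,
\begin{equation}\label{lam}
f(\rho)>\lambda_1\rho\quad\text{for }0<\rho\leq1/2 .
\end{equation}

We use Harnack's inequality in the following form \cite[Corollary 8.21]{GT}.
If $D$ is a bounded domain, $D'\subset D$ is compact, and $v>0$ solves
$\Delta v+c(x)v=0$ in $D$ with $|c|\leq K$, then
$\max_{D'}v\leq C\min_{D'}v$, where $C$ depends only on $K$ and on the pair
$(D',D)$ up to rigid motions.

\begin{lemma}\label{lower}
For every $\varepsilon>0$ there is $\delta>0$ such that $u\geq\delta$ in
$\{s-t\geq\varepsilon\}$.
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $R$ with $\overline B\subset\OO$, and let $\psi>0$
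be its first eigenfunction. Green's formula gives
$$
\int_B(f(u)-\lambda_1u)\,\psi=\int_{\partial B}u\,\partial_\nu\psi\leq0 .
$$
Hence, by \eqref{lam}, $u>1/2$ somewhere in $B$.

Now take $x$ with $s-t\geq\varepsilon$ and let $e=(x'/s,0)$. At the point
$x+\tau e$, $\tau\geq0$, the $\sqrt2$-Lipschitz function $s-t$ is at least
$\varepsilon+\tau$. Therefore the domain
$$
D=\bigcup_{0\leq\tau\leq2R}B_{(\varepsilon+\tau)/2}(x+\tau e)
$$
lies in $\OO$. It contains $D'=\{x\}\cup\overline B_R(x+2Re)$, and the shape of
$(D',D)$ does not depend on $x$. Harnack's inequality with $c=f(u)/u$ gives
$1/2\leq Cu(x)$, with $C$ independent of $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mp}]
The function $\zeta=(s^2-t^2)/|x|$ is smooth in $\OO$ and extends continuously
by zero to $\CC$. In $\OO$ we have $0<\zeta\leq\sqrt2\,(s-t)$ and
$$
\Delta\zeta=-(2m+1)\frac{\zeta}{|x|^2}\leq0,\qquad
|\nabla\zeta|^2=4-\frac{3\zeta^2}{|x|^2}\in[1,4].
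$$
Thus, for $M>0$, the function $\chi=2-\exp(-M\zeta)$ takes values in $[1,2]$
and satisfies
$$
L\chi\leq 2K-M^2\exp(-M\zeta).
$$
Fix $M$ so large that $L\chi\leq-1$ wherever $\zeta\leq1/M$.

Next, $Lu=-g(u)$, where $g(\rho)=f(\rho)-\rho f'(\rho)$ vanishes at $0$ and has
$g'(\rho)=-\rho f''(\rho)>0$ in $(0,1)$. So $Lu<0$ in $\OO$ and, by Lemma
\ref{lower}, $Lu\leq-g(\delta)$ in $\{\zeta\geq1/M\}$ for some $\delta>0$.
With $A=(2K+1)/g(\delta)$, the function $\phi=\chi+Au$ therefore satisfies
$$
\phi\geq1\quad\text{and}\quad L\phi\leq-1\qquad\text{in }\OO .
$$
Since $\phi$ and $\nabla\phi$ are bounded, for a large constant $N$ the
function $\Phi=(N+|x|^2)\phi$ satisfies
$$
L\Phi\leq-(N+|x|^2)+4|x|\,|\nabla\phi|+4m\phi<0\qquad\text{in }\OO .
$$

Suppose that $v$ is positive somewhere. Since $v\leq0$ on $\CC$ and
$\Phi\geq N+|x|^2$, the quotient $v/\Phi$ attains a positive maximum $S$ at some
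$x_0\in\OO$. Then $v-S\Phi$ is nonpositive and vanishes at $x_0$, which forces
$L(v-S\Phi)(x_0)\leq0$. But $v(x_0)>0$, so $Lv(x_0)\geq0>SL\Phi(x_0)$, a
contradiction.
\end{proof}

\section{Uniqueness and existence of the saddle-shaped solution}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $u$ and $\tilde u$ be saddle-shaped solutions, and let $L$ be the
linearized operator at $u$. The graph of $f$ over $[0,1]$ lies below its
tangent lines, so
$$
L(\tilde u-u)=f(u)+f'(u)(\tilde u-u)-f(\tilde u)\geq0\quad\text{in }\OO .
$$
The function $\tilde u-u$ is bounded and vanishes on $\CC$. Proposition
\ref{mp} gives $\tilde u\leq u$ in $\OO$. Exchanging the two solutions and
using their oddness, we get $\tilde u\equiv u$.

Existence is known from \cite{CT1}; for completeness we recall a proof by
monotone iteration, as in \cite{CT2}. Take $\Lambda>\max|f'|$, so that
$h(\rho)=f(\rho)+\Lambda\rho$ is odd and increasing. Let
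$v_0=\operatorname{sign}(s-t)$, and let $v_{j+1}$ be the bounded solution of
$(\Lambda-\Delta)v_{j+1}=h(v_j)$ in $\R^{2m}$. For $j\geq1$, $v_j$ is
continuous, depends only on $(s,t)$, and is odd with respect to $\CC$; hence it
vanishes on $\CC$. Let $B\subset\OO$ be a ball of radius $R$, and let $\psi$ be
its first eigenfunction with $\max\psi=1/2$. By \eqref{lam},
$(\Lambda-\Delta)\psi\leq h(\psi)$ in $B$. The comparison principle for
$\Lambda-\Delta$ among bounded functions gives, by induction,
$$
0\leq v_{j+1}\leq v_j\leq1\ \text{ in }\OO,\qquad v_j\geq\psi\ \text{ in }B .
$$
So $v_j$ converges to a solution $u$ of \eqref{eq} with the same symmetries and
bounds. The strong maximum principle gives $0<u<1$ in $\OO$. (If $m=1$, the two
components of $\OO$ are exchanged by the symmetry $x'\mapsto-x'$.)
\end{proof}

\section{Signs of the derivatives}

From now on $u$ is the saddle-shaped solution, and we write
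$$
p=u_s,\quad q=-u_t,\quad X=tp,\quad Y=sq,\quad \sigma=s^{-2}+t^{-2}.
$$
Restricting $u$ to the $(x_1,x_{m+1})$-plane, we see that $u(s,t)$ extends to a
$C^4$ function on $\R^2$, even in each variable and with bounded derivatives.
Thus $p$, $q$, and $u_{st}$ are bounded and continuous in $\R^{2m}$, they are
$C^2$ in $\{st>0\}$, and
\begin{equation}\label{axis}
q=u_{st}=X=Y=0\quad\text{on }\{t=0\}.
\end{equation}
Differentiating $u(s,t)=-u(t,s)$ we find $p(s,t)=q(t,s)$ and
$u_{st}(s,t)=-u_{st}(t,s)$. Since also $u=0$ on $\CC$ and $u>0$ in $\OO$,
\begin{equation}\label{cone}
p=q\geq0,\quad u_{st}=0,\quad X=Y\qquad\text{on }\CC .
\end{equation}

On functions of $(s,t)$ we have
$\Delta=\partial_{ss}+\partial_{tt}+(m-1)(s^{-1}\partial_s+t^{-1}\partial_t)$.
Differentiating \eqref{eq}, we obtain in $\{st>0\}$
\begin{gather}
Lp=\frac{m-1}{s^2}\,p,\qquad Lq=\frac{m-1}{t^2}\,q,\label{eqpq}\\
Lu_{st}=(m-1)\sigma u_{st}+f''(u)\,pq .\label{eqst}
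\end{gather}
The function $p=x'\cdot\nabla_{x'}u/s$ is $C^2$ in all of $\{s>0\}\supset\OO$,
and its equation holds there by continuity. Finally, \eqref{eqpq} and the
product rule give
\begin{equation}\label{eqXY}
LX=(m-1)\sigma X+2u_{st},\qquad LY=(m-1)\sigma Y-2u_{st}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{signs}]
We apply Proposition \ref{mp} to the following five functions, in this order:
$$
\begin{array}{ll}
v=-p, & Lv=(m-1)s^{-2}v,\\[2pt]
v=-q, & Lv=(m-1)t^{-2}v,\\[2pt]
v=q-p, & Lv=(m-1)t^{-2}v+(m-1)(t^{-2}-s^{-2})\,p,\\[2pt]
v=-u_{st},\qquad & Lv=(m-1)\sigma v-f''(u)\,pq,\\[2pt]
v=X-Y, & Lv=(m-1)\sigma v+4u_{st}.
\end{array}
$$
Each grows at most linearly and, by \eqref{cone}, is nonpositive on $\CC$. The
first is $C^2$ in $\OO$. Once $p\geq0$ in $\OO$ is known, \eqref{axis} shows
that the other four can be positive in $\OO$ only where $t>0$, and there they
are $C^2$. In each line, the signs obtained in the previous lines show that
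$Lv\geq0$ at the points of $\OO$ where $v>0$. Hence all five functions are
nonpositive in $\OO$.

Since $p(s,t)=q(t,s)$, it follows that $p\geq0$ in the whole quadrant
$\{s>0,\,t>0\}$. Also $p\not\equiv0$, because $u(s,t)>u(t,t)$ for $s>t$. The
strong maximum principle for \eqref{eqpq} gives $p>0$ in the quadrant, and then
$q>0$ by symmetry.
\end{proof}

\section{Two supersolutions of the linearized equation}

We first recall the standard passage from a supersolution to stability.

\begin{lemma}\label{crit}
Let $m\geq3$ and $\kappa\geq0$. Suppose that $\phi$ is $C^2$ and positive in
$\{st>0\}$ and satisfies $L\phi+\kappa\sigma\phi\leq0$ there. Then
$Q_u(\xi)\geq\kappa\int\sigma\xi^2$ for all $\xi\in C_c^\infty(\R^{2m})$.
\end{lemma}

\begin{proof}
If $\xi$ is supported in $\{st>0\}$, an integration by parts gives
$$
Q_u(\xi)=\int\phi^2\,|\nabla(\xi/\phi)|^2-\int\frac{L\phi}{\phi}\,\xi^2
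\geq\kappa\int\sigma\xi^2 .
$$
For general $\xi$, apply this to
$\xi_\varepsilon=\xi\,\eta(s/\varepsilon)\,\eta(t/\varepsilon)$, where $\eta$
is smooth, $\eta=0$ in $[0,1]$, and $\eta=1$ in $[2,\infty)$. We have
$\|\xi-\xi_\varepsilon\|_{H^1}^2=O(\varepsilon^{m-2})$, and Fatou's lemma
concludes the proof.
\end{proof}

In the notation of Section 4,
$$
\varphi=t^{-b}p+s^{-b}q,\qquad \Psi=(st)^{-3/2}H,\qquad
H:=(X^{-2}+Y^{-2})^{-1/2}.
$$
By Proposition \ref{signs}, $\varphi$ and $\Psi$ are $C^2$ and positive in
$\{st>0\}$. Exchanging $s$ and $t$ exchanges $p$ with $q$ and $X$ with $Y$, and
leaves $f'(u)$ unchanged. So $\varphi$, $\Psi$, $L\varphi$, and $L\Psi$ are
symmetric in $s$ and $t$. By continuity, it suffices to prove the supersolution
inequalities in $\{s>t>0\}$, where
\begin{equation}\label{three}
p\geq q>0,\qquad u_{st}\geq0,\qquad Y\geq X>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{stab}{\rm (a)}]
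By \eqref{ineqb}, $\Delta t^{-b}=b(b-m+2)t^{-b-2}\leq-(m-1)t^{-b-2}$, and
likewise for $s^{-b}$. The product rule and \eqref{eqpq} then give
$$
L\varphi\leq-(m-1)(t^{-2}-s^{-2})(t^{-b}p-s^{-b}q)
-2b\,(t^{-b-1}-s^{-b-1})\,u_{st}.
$$
Both terms are nonpositive in $\{s>t>0\}$, by \eqref{three}. Stability follows
from Lemma \ref{crit} with $\kappa=0$.
\end{proof}

The two theorems of \cite{C} are now proved. For part (b) we exploit a familiar
fact: a concave, one-homogeneous function of two positive functions produces a
negative gradient term when $L$ is applied to it. Here that term absorbs the
second derivatives of $u$ whose sign we do not know. The power of $st$ is
chosen so that $\Psi$ is a multiple of $|x|^{-2}|\nabla u|$ on $\CC$; recall
that $|x|^{-2}$ is a Jacobi field of the Simons cone in $\R^8$.

\begin{proof}[Proof of Theorem \ref{stab}{\rm (b)}]
Set
$$
E=\log\frac XY,\qquad \lambda=\frac{Y^2}{X^2+Y^2},\qquad
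\mu=\frac{X^2}{X^2+Y^2}=1-\lambda .
$$
Then $\nabla\log H=\lambda\nabla\log X+\mu\nabla\log Y$ and
$\nabla\lambda=-\nabla\mu=-2\lambda\mu\nabla E$. It follows that
\begin{align*}
\Delta\log H&=\lambda\Delta\log X+\mu\Delta\log Y-2\lambda\mu|\nabla E|^2,\\
|\nabla\log H|^2&=\lambda|\nabla\log X|^2+\mu|\nabla\log Y|^2
-\lambda\mu|\nabla E|^2 .
\end{align*}
Adding these identities and $f'(u)$, and using \eqref{eqXY}, we get
\begin{equation}\label{LH}
\frac{LH}{H}=(m-1)\sigma+2\Big(\frac\lambda X-\frac\mu Y\Big)u_{st}
-3\lambda\mu|\nabla E|^2 .
\end{equation}
Next, $H_s/H=Y_s/Y+\lambda E_s$ and $H_t/H=X_t/X-\mu E_t$, where
$Y_s=q-su_{st}$ and $X_t=p+tu_{st}$. Therefore
\begin{equation}\label{DH}
\frac{H_s}{sH}+\frac{H_t}{tH}
=\sigma+\Big(\frac1X-\frac1Y\Big)u_{st}+\frac{\lambda E_s}{s}-\frac{\mu E_t}{t}.
\end{equation}
Since $\Delta(st)^{-3/2}=(\frac{21}4-\frac{3m}2)\,\sigma\,(st)^{-3/2}$, the
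product rule gives
$$
\frac{L\Psi}{\Psi}=\Big(\frac{21}4-\frac{3m}2\Big)\sigma+\frac{LH}{H}
-3\Big(\frac{H_s}{sH}+\frac{H_t}{tH}\Big).
$$
Inserting \eqref{LH} and \eqref{DH}, we arrive at
\begin{equation}\label{main}
\begin{split}
\frac{L\Psi}{\Psi}+\frac{m-4}2\,\sigma
={}&\Big(\frac{2\lambda-3}{X}-\frac{2\mu-3}{Y}\Big)u_{st}\\
&-3\Big(\frac\sigma4+\lambda\mu|\nabla E|^2+\frac{\lambda E_s}{s}
-\frac{\mu E_t}{t}\Big).
\end{split}
\end{equation}

The coefficient of $u_{st}$ equals
$$
\frac{X(X^2+3Y^2)-Y(3X^2+Y^2)}{XY(X^2+Y^2)}=\frac{(X-Y)^3}{XY(X^2+Y^2)},
$$
which is nonpositive by \eqref{three}. Completing the squares in $E_s$ and
$E_t$, we see that the last parenthesis in \eqref{main} is at least
$$
\frac14\Big(\sigma-\frac{\lambda}{\mu s^2}-\frac{\mu}{\lambda t^2}\Big)
=\frac14\,(p^2-q^2)\Big(\frac1{X^2}-\frac1{Y^2}\Big).
$$
Here we used $\lambda/\mu=Y^2/X^2$, $1/s=q/Y$, and $1/t=p/X$. This quantity is
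nonnegative, again by \eqref{three}.

Since $u_{st}\geq0$, we conclude that
$L\Psi+\frac{m-4}{2}\sigma\Psi\leq0$ in $\{s>t>0\}$, and hence in $\{st>0\}$.
For $m\geq4$, Lemma \ref{crit} with $\kappa=(m-4)/2$ gives \eqref{hardy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} H. Berestycki, L. Caffarelli, and L. Nirenberg,
\emph{Monotonicity for elliptic equations in unbounded Lipschitz domains},
Comm. Pure Appl. Math. \textbf{50} (1997), 1089--1111.

\bibitem{BG} H. Berestycki and C. Graham,
\emph{A stable-compact method for qualitative properties of semilinear
elliptic equations}, arXiv:2309.16642.

\bibitem{BNV} H. Berestycki, L. Nirenberg, and S. R. S. Varadhan,
\emph{The principal eigenvalue and maximum principle for second-order elliptic
operators in general domains}, Comm. Pure Appl. Math. \textbf{47} (1994),
47--92.

\bibitem{C} X. Cabr\'e,
\emph{Uniqueness and stability of saddle-shaped solutions to the Allen-Cahn
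equation}, J. Math. Pures Appl. \textbf{98} (2012), 239--256; arXiv:1102.3111.

\bibitem{CT1} X. Cabr\'e and J. Terra,
\emph{Saddle-shaped solutions of bistable diffusion equations in all of
$\R^{2m}$}, J. Eur. Math. Soc. \textbf{11} (2009), 819--843.

\bibitem{CT2} X. Cabr\'e and J. Terra,
\emph{Qualitative properties of saddle-shaped solutions to bistable diffusion
equations}, Comm. Partial Differential Equations \textbf{35} (2010),
1923--1957.

\bibitem{DFP} H. Dang, P. C. Fife, and L. A. Peletier,
\emph{Saddle solutions of the bistable diffusion equation},
Z. Angew. Math. Phys. \textbf{43} (1992), 984--998.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{LL} S. Lee and T. Lee,
\emph{Nodal set comparison for Allen--Cahn solutions with conical asymptotics},
arXiv:2601.05015.

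\bibitem{LS} S. Lee and L. Sarnataro,
\emph{A uniqueness theorem for Allen--Cahn global minimizers asymptotic to the
Simons cone}, arXiv:2611.13435.

\bibitem{LWW1} Y. Liu, K. Wang, and J. Wei,
\emph{Stability of the saddle solutions for the Allen-Cahn equation},
arXiv:2001.07356.

\bibitem{LWW2} Y. Liu, K. Wang, and J. Wei,
\emph{On saddle solutions of the Allen--Cahn equation I: Pointwise estimates},
Rend. Lincei Mat. Appl. \textbf{36} (2025), 591--626.

\bibitem{Sc} M. Schatzman,
\emph{On the stability of the saddle solution of Allen-Cahn's equation},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{125} (1995), 1241--1275.

\end{thebibliography}

\end{document}
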